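# Likelihood inference for Hawkes processes up to and including criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Likelihood theory for Hawkes processes assumes that the spectral radius $\rho$ of the branching matrix stays below one. Fits to order flow give $\rho\approx1$ and power-law kernels. We determine the asymptotics of the global maximum likelihood and Bayes estimators on the whole region $\rho\le1$, for multivariate processes with unknown baselines, branching matrix and kernel shapes. If the kernel has infinite mean, the classical theory holds uniformly, even at $\rho=1$, where ergodicity fails. In general, the signed likelihood-ratio statistic for $\rho$ is asymptotically standard normal if and only if the expected number of events is $o(T^2)$. We identify the limit in the remaining case and construct confidence sets for $\rho$ that are asymptotically exact, uniformly over all regimes.

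## 1. Introduction

Clinet and Yoshida [3] developed likelihood theory for point processes in order to justify the calibration of order book models. Their central hypothesis is ergodicity, which they verify for exponential Hawkes processes with $\rho<1$. Empirical studies find kernels decaying like $t^{-1-\alpha}$ with $\alpha<1/2$, and $\rho$ close or equal to one [1, 5]. Whether markets are critical is disputed [4, 5]. A theory that assumes ergodicity cannot test this, because it excludes the null hypothesis.

**Previous results.**

* *Fixed $\rho<1$.* Asymptotic normality of the maximum likelihood estimator (MLE) goes back to Ogata [15]. Bayes estimators and convergence of moments are treated in [3], marks in [2], and non-exponential kernels in [12]. Tang et al. [19] prove normality of the Whittle estimator when the kernel has a moment of order greater than $1/2$. Herrera-Marín [8] finds nonparametric minimax rates for $\rho$. In-fill inference for finite-mean kernels is developed in [17].
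* *Limit theorems near $\rho=1$.* Jaisson and Rosenbaum [11] obtain a square-root diffusion limit. Horst and Xu [9] show that the limit theorems of a critical process depend on the dispersion of its kernel.
* *Inference near $\rho=1$.* The closest work is Herrera-Marín [7]. It treats a univariate process with known kernel shape and vanishing baseline. It bounds the rate of the baseline MLE and shows that $1-\rho$ cannot be estimated consistently in relative terms in that scaling. Limit laws are known for Markovian analogues [16, 21], and uniform inference near a unit root is known for autoregressions [14].

**What is new.** To my knowledge, no limit law was known for the MLE of a critical Hawkes process, and no confidence set for $\rho$ was known to be valid uniformly up to $\rho=1$. We obtain both, in any dimension, with all parameters unknown and for every tail exponent $\alpha>0$.

We assume a correctly specified linear model, started empty, with positive baselines and branching coefficients. We prove convergence in law, not convergence of moments.

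## 2. Model and results

We observe on $[0,T]$ a $d$-variate point process $N$ with intensities
$$\lambda_i(t;\vartheta)=\mu_i+\sum_j\int_{[0,t)}h_{ij}(t-s)\,dN_j(s),\qquad h_{ij}=\Phi_{ij}\,g_{ij}(\cdot\,;\theta),$$
where the $g_{ij}$ are probability densities on $[0,\infty)$. The parameter $\vartheta=(\mu,\Phi,\theta)$ ranges over a product $\Theta$ of compact convex subsets of $(0,\infty)^d$, $(0,\infty)^{d\times d}$ and $\mathbb R^q$. No stability condition is imposed on $\Theta$. Write $\kappa=(\Phi,\theta)$, and let $\mathsf N_T$ be the total number of events.

**(K1)** $g$ is $C^5$ in $\theta$, and these derivatives are $C^1$ in $t$. There is a continuous function $\alpha(\theta)>0$ such that, for all $\eta>0$ and $|n|\le5$,
$$|\partial_\theta^ng|+(1+t)|\partial_t\partial_\theta^ng|\le C_\eta(1+t)^{-1-\alpha(\theta)+\eta}.$$

**(K2)** There are $t_0,c_0>0$ such that every $g_{ij}(\cdot;\theta)$ is nonincreasing on $[t_0,\infty)$. If $\alpha(\theta)\le1$, then $\sum_{ij}g_{ij}(t;\theta)\ge c_0t^{-1-\alpha(\theta)}$ for $t\ge t_0$.

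**(K3)** The map $\theta\mapsto g(\cdot;\theta)\in L^1$ is injective, with injective differential.

These conditions cover the exponential model of [3] and Erlang kernels (take $\alpha\equiv2$). They also cover the power laws $g_{ij}(t)=\alpha_{ij}s_{ij}^{\alpha_{ij}}(s_{ij}+t)^{-1-\alpha_{ij}}$ with unknown scales and exponents (take $\alpha=\min\alpha_{ij}$).

Let $\rho=\rho(\Phi)$ be the spectral radius. Let $u,v$ be the left and right Perron vectors, with $\sum v_i=u\cdot v=1$. Put
$$\sigma^2=\sum_iu_i^2v_i,\qquad \nu=\int_0^\infty t\,u^\top h(t)v\,dt,\qquad k=\frac{2\nu\,u\cdot\mu}{\sigma^2}.$$
The mean delay $\nu$ is infinite exactly when $\alpha\le1$. By Fatou's lemma and dominated convergence, $\nu$ and $k$ are continuous maps from $\Theta$ to $(0,\infty]$.

The log-likelihood is $L_T(\vartheta)=\sum_i\int_0^T(\log\lambda_i\,dN_i-\lambda_i\,dt)$. Let $\hat\vartheta$ be any maximizer over $\Theta$, and $\hat\rho=\rho(\hat\Phi)$. Let $\tilde\vartheta$ be the posterior mean for a continuous positive prior density. Define
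$$\mathrm{LR}(\kappa)=2\big(L_T(\hat\vartheta)-\max_\mu L_T(\mu,\kappa)\big),\qquad 
\mathrm{SR}(x)=\operatorname{sign}(\hat\rho-x)\Big[2\big(L_T(\hat\vartheta)-\max_{\rho(\Phi)=x}L_T\big)\Big]^{1/2}.$$

Fix a compact set $\mathcal K\subset\operatorname{int}\Theta\cap\{\rho\le1\}$. The true parameter $\vartheta_T\in\mathcal K$ may depend on $T$. Every such sequence has a subsequence along which $\vartheta_T\to\vartheta_0$ and one of the following holds.

| Regime | Definition |
|---|---|
| **S** (subcritical) | $\rho_0<1$ |
| **H** (heavy tails) | $\rho_0=1$, $\alpha_0\le1$ |
| **M** (moderately close) | $\rho_0=1$, $\alpha_0>1$, $T(1-\rho_T)\to\infty$ |
| **U** (unit root) | $\rho_0=1$, $\alpha_0>1$, $T(1-\rho_T)/\nu\to c\in[0,\infty)$ |

In limit laws, $k,\nu,\sigma$ are evaluated at $\vartheta_0$.

**Theorem 1 (infinite-mean kernels have no unit-root problem).**

(a) In regimes S and H, let $S$ be the score and $I$ the Fisher information at $\vartheta_T$. Then $I^{-1}\to0$, the model is locally asymptotically normal with norming $I^{-1/2}$, and
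$$I^{1/2}(\hat\vartheta-\vartheta_T)=I^{-1/2}S+o_P(1)\Rightarrow\mathcal N(0,\mathrm{Id}).$$
The same holds for $\tilde\vartheta$, so both estimators are asymptotically efficient. If $\alpha\le1$ at every critical point of $\mathcal K$, the convergence is uniform over $\mathcal K$.

(b) Fix $\vartheta\in\mathcal K$ with $\rho=1$ and $\int_t^\infty u^\top hv\sim Ct^{-\alpha}$, where $0<\alpha<1$. Then $\mathsf N_T$ is of order $T^{1+\alpha}$ and
$$\frac{\alpha}{\sigma}\sqrt{\mathsf N_T}\,(\hat\rho-1)\Rightarrow\mathcal N(0,1).$$
Moreover $T^{(1-\alpha)/2}(\hat\mu-\mu)$ and $\sqrt T(\hat\theta-\theta)$ have nondegenerate centered Gaussian limits.

For a Brownian motion $\mathsf W$, define
$$d\xi_s=(k-c\xi_s)\,ds+\sqrt{2\xi_s}\,d\mathsf W_s,\quad\xi_0=0,$$
$$V=\int_0^1\xi_s\,ds,\qquad \mathsf M=\xi_1-k+cV,\qquad\tau_{k,c}=\frac{\mathsf M}{\sqrt{2V}}.$$

**Theorem 2 (finite-mean kernels).** In regimes M and U, $\hat\vartheta-\vartheta_T\to0$ in probability, and $\sqrt T(\hat\theta-\theta_T)$ has a nondegenerate centered Gaussian limit. In regime U,
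$$T(\hat\rho-\rho_T)\Rightarrow\nu\,\mathsf M/V,$$
jointly with and independently of that limit. The same holds for $\tilde\vartheta$.

**Theorem 3 (the exact range of the classical theory).** For any sequence $\vartheta_T\in\mathcal K$,
$$\mathrm{SR}(\rho_T)\Rightarrow\mathcal N(0,1)\quad\text{if and only if}\quad E\mathsf N_T=o(T^2).$$
In that case $\mathrm{LR}(\kappa_T)\Rightarrow\chi^2_{d^2+q}$. The condition holds in regimes S, H and M. In regime U,
$$\mathrm{SR}(\rho_T)\Rightarrow\tau_{k,c},\qquad \mathrm{LR}(\kappa_T)\Rightarrow\tau_{k,c}^2+\chi^2_{d^2+q-1},$$
with independent summands.

Let $F_{k,c}$ be the distribution function of $\tau_{k,c}^2$, and that of $\chi_1^2$ when $k$ or $c$ is infinite. Let $\hat k,\hat\nu$ be the plug-in estimates.

**Theorem 4 (uniform confidence sets).** For $p_0\in(0,1)$ let
$$\mathcal C_T=\big\{x\in\rho(\Theta),\ x\le1:\ F_{\hat k,\,T(1-x)/\hat\nu}\big(\mathrm{SR}(x)^2\big)\le p_0\big\}.$$
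Then $\sup_{\vartheta\in\mathcal K}|P_\vartheta(\rho\in\mathcal C_T)-p_0|\to0$.

In particular, rejecting when $1\notin\mathcal C_T$ is an asymptotically exact test of criticality. It does not require knowing whether the kernel has finite mean.

The proof separates the level of the intensity, which varies slowly and may be random, from its local fluctuations. Sections 3 and 4 treat the fluctuations and Section 5 the level. Section 6 reduces the likelihood to a quadratic, and Sections 7 and 8 evaluate it.

## 3. Preliminaries and resolvent estimates

We work along a sequence in one of the four regimes and drop the index $T$. Constants in $\lesssim$ depend neither on $T$ nor on time. The exponent $\eta>0$ is arbitrarily small and may change from line to line. Bounds are asserted for large $T$. The symbol $c'$ denotes a small positive constant.

Let $M=N-\int\lambda\,dt$. All moments are finite on bounded intervals, because $h$ is bounded. We use three standard tools.

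*Kunita's inequality.* For predictable $\phi$ and $p\ge2$,
$$\Big\|\int\phi\,dM_j\Big\|_p\lesssim\Big\|\int\phi^2\lambda_j\Big\|_{p/2}^{1/2}+\Big(E\int|\phi|^p\lambda_j\Big)^{1/p}.\tag{1}$$

*Stopping.* A martingale $\mathcal M$ with continuous bracket satisfies
$$P(|\mathcal M_T|\ge x,\ \langle\mathcal M\rangle_T\le y)\le y/x^2.\tag{2}$$
If its jumps are bounded and $y\ge1$, the bound $Cy^4/x^8$ also holds.

*Poincaré's inequality.* $N$ is the superposition of a Poisson process of clusters [6]. Let $F_0=\int\phi\cdot dN$ with deterministic $\phi\ge0$. Suppose that adding any cluster changes a functional $F$ by at most the amount by which it increases $F_0$. Then, by [13, Theorem 18.7],
$$\operatorname{Var}F\le\operatorname{Var}F_0.\tag{3}$$

Put $\varepsilon=1-\rho$, $\beta=\alpha_0\wedge1$, $\bar H(t)=\int_t^\infty h$, and
$$\psi(x)=\sum_{ij}\int_0^\infty(1\wedge xt)\,h_{ij}(t)\,dt,\qquad \ell(t)=1+\frac1{\varepsilon+\psi(1/(1+t))},\qquad\ell=\ell(T).$$
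By (K1) and (K2),
$$\max(x,x^{\beta+\eta})\lesssim\psi(x)\lesssim x^{\beta-\eta}\qquad(0<x\le1).\tag{4}$$
The function $\ell(t)$ is nondecreasing and $\ell(t)/(1+t)$ is nonincreasing. If $\alpha_0>1$, then $\psi(x)\asymp x$. If $\alpha_0\le1$, then $\psi(x)/x\to\infty$ as $x\to0$ and $T\to\infty$, by Fatou's lemma. Hence $\ell=o(T)$ in regimes S, H and M, while $\ell\asymp T$ in regime U. If $\rho_0=1$, then $\ell(t)\to\infty$ as $t,T\to\infty$.

Let $R=\sum_{n\ge1}h^{*n}$, $U=\delta_0\mathrm{Id}+R\,dt$ and $m(t)=E\lambda(t)=U([0,t])\mu$. Since $dN=U*(\mu\,dt+dM)$,
$$\lambda=m+R*dM,\qquad f*dN(t)=\Big(\int_0^tK\Big)\mu+K*dM(t),\quad K=f*U.\tag{5}$$

Call a row- or matrix-valued function $f$ on $[0,\infty)$ a *filter* if, for every $\eta$, both $|f(t)|$ and the total variation of $f$ on $[t,\infty)$ are $\lesssim(1+t)^{-1-\beta+\eta}$. Call it *balanced* if $(\int f)v=0$. The kernel $h$ and its $\kappa$-derivatives at the true parameter are filters. On functions and measures, a hat denotes the Laplace transform, so $\hat U=(\mathrm{Id}-\hat h)^{-1}$.

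**Lemma 1.**

(a) $|\hat U(z)|\lesssim1/(\varepsilon+\psi(|z|\wedge1))$ for $\operatorname{Re}z>0$.

(b) $\sup|R|\lesssim1$, $m_i(t)\asymp\ell(t)$, and $\|\lambda(t)\|_p\lesssim\ell(t)$ for every $p$. In particular $E\mathsf N_T\asymp\ell T$.

(c) If $f$ is a balanced filter and $K=f*U$, then $|K(t)|\lesssim(1+t)^{-1+\eta}$ and $|\int_0^tK|\lesssim\ell(t)^\eta$.

(d) In regime H, $\int_0^t|R|^2=o(\ell(t))$ as $t,T\to\infty$.

*Proof.* (a) The Neumann series is bounded if $\rho_0<1$. It is also bounded when $|z|$ is bounded below, because then $|\hat g_{ij}(z)|\le1-c'$.

In the remaining case $|\Phi-\hat h(z)|\lesssim\psi(|z|)$ is small. Perturbation of the simple Perron eigenvalue gives
$$\hat U(z)=\frac{vu^\top+O(\psi(|z|))}{\varepsilon+F(z)+O(\psi(|z|)^2)}+O(1),\qquad F(z)=\int_0^\infty(1-e^{-zt})\,u^\top h(t)v\,dt.\tag{6}$$
As $\operatorname{Re}F\ge0$, it suffices to show $|F(z)|\gtrsim\psi(|z|)$. If $\alpha_0>1$, this follows from $F(z)=\nu z+o(|z|)$.

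If $\alpha_0\le1$, replace $h(t)$ by $h(t\vee t_0)$. This changes $F(z)$ and $\psi(|z|)$ by $O(|z|)=o(\psi(|z|))$. Now $u^\top hv$ is nonincreasing, hence a positive mixture of the densities $s^{-1}1_{[0,s]}$. For such a density, $F(z)=1-(1-e^{-zs})/(zs)$. When $\operatorname{Im}z\ge0$, this number lies in the closed first quadrant and has modulus $\asymp1\wedge|z|s$. Integrating $\operatorname{Re}F+\operatorname{Im}F$ over the mixture proves the claim. The case $\operatorname{Im}z<0$ follows by conjugation.

(b) Integrating $U*(\delta_0\mathrm{Id}-h)=\delta_0\mathrm{Id}$ gives
$$\int_{[0,t]}U(ds)\big(\varepsilon v+\bar H(t-s)v\big)=v.$$
Since $\bar Hv$ is bounded below near $0$, the $U$-mass of unit intervals is bounded. So $R=U*h$ is bounded.

Integrating the identity once more gives $tv\lesssim t(\varepsilon+\psi(1/t))\,m(t)$. Conversely, $U([0,t])\le e\,\hat U(1/t)$. With (a), this proves $m_i(t)\asymp\ell(t)$.

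Thus $\int_0^t|R|^p\lesssim\ell(t)$ for all $p\ge1$. The moment bound follows from (1) and (5) by induction over $p=2^n$.

(c) Split the Laplace integral at $1/|z|$ and integrate its tail by parts. For $|z|\le1$ this gives $|\hat f'(z)|\lesssim|z|^{\beta-1-\eta}$, and hence $|\hat f(z)-\hat f(0)|\lesssim|z|^{\beta-\eta}$. For $|z|\ge1$, bounded variation gives $|\hat f|+|\hat f'|\lesssim1/|z|$. The same bounds hold for $h$.

The matrix $Q=\hat f(0)(\mathrm{Id}-\Phi+\rho vu^\top)^{-1}$ is bounded. Balance implies $Q(\mathrm{Id}-\Phi)=\hat f(0)$. Therefore
$$\hat K=Q+\big[\hat f-\hat f(0)+Q(\hat h-\Phi)\big]\hat U,\qquad\hat K'=(\hat f'+\hat K\hat h')\hat U.$$
By (a) and (4), $|\hat K|\lesssim|z|^{-\eta}$ and $|\hat K'|\lesssim|z|^{-1-\eta}$ for $|z|\le1$. For $|z|\ge1$, the derivative of $\hat K-\hat f=\hat f\hat h\hat U$ is $O(|z|^{-2})$. Inversion along $\operatorname{Re}z=1/t$ gives $t|K(t)-f(t)|\lesssim t^\eta$ for $t\ge1$. For $t\le1$, $K$ is bounded by (b).

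Next, $\int_0^tK-Q(1-e^{-t})$ has transform $(\hat K-Q/(1+z))/z$. This is $O(|z|^{-2})$ for $|z|\ge1$. For $|z|\le1$ it is
$$\lesssim1+\frac{|z|^{\beta-1-\eta'}}{\varepsilon+\psi(|z|)}$$
for any $\eta'>0$. On the line $\operatorname{Re}z=1/t$, the denominator is $\gtrsim\ell(t)^{-\eta}|z|^{(\beta+\eta')(1-\eta)}$. If $\eta'$ is small relative to $\eta$, the resulting power of $|z|$ is integrable. Inversion gives the second bound.

(d) By Plancherel's identity on $\operatorname{Re}z=1/t$,
$$\int_0^t|R|^2\lesssim1+\int_0^1\big(\ell(t)^{-1}+\psi(\omega)\big)^{-2}d\omega.$$
For any $C$, we have $\psi(\omega)\ge C\omega$ on a fixed neighborhood of zero once $T$ is large. So the right side is at most $O_C(1)+\ell(t)/C$. ∎

By (1) and Lemma 1(b), counts in unit intervals have $L^p$ norms $\lesssim\ell$. A union bound and (K1) give
$$\sup_{t\le T,\ \vartheta'\in\Theta,\ |n|\le5}|\partial^n_\vartheta\lambda(t;\vartheta')|=O_P(\ell T^\eta).\tag{7}$$

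## 4. Local fluctuations

**Lemma 2 (quadratic forms).** Let $W_j=\int\phi_j\,dM_j$, with $\phi_j$ predictable and bounded, and suppose $\sup_s\|\phi_j^2\lambda_j(s)\|_2\lesssim1$. Let $e(t)$ and the row vector $G(t,s)$, $0\le s\le t\le T$, be deterministic, with $|G(t,s)|\le\bar G(t-s)$. Then
$$\int_0^T\Big(e(t)+\int_0^tG(t,s)\,dW_s\Big)^2dt=\|e\|_{L^2}^2+\sum_j\int_0^T\!\!\int_s^TG_j(t,s)^2dt\;\phi_j^2\lambda_j(s)\,ds+\mathcal E,$$
where
$$\|\mathcal E\|_2\lesssim\|\bar G\|_{L^1[0,T]}\big(\|e\|_{L^2}+\|G\|_{L^2}+\sqrt T\sup\bar G\big).$$

*Proof.* Put $P=\|\bar G\|_{L^1[0,T]}$ and $\mathcal G(r,s)=\int_{r\vee s}^TG(t,r)^\top G(t,s)\,dt$. By Young's inequality, the operator with kernel $G$ has norm $\lesssim P$. Hence $\|\mathcal G\|_{L^2}\lesssim P\|G\|_{L^2}$. Also $\sup|\mathcal G|\lesssim P\sup\bar G$.

Expanding the square writes $\mathcal E$ as a sum of three martingale terms.

* The term linear in $W$ has variance $\lesssim P^2\|e\|_{L^2}^2$.
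* The diagonal term $\sum_j\int\mathcal G_{jj}(s,s)\phi_j^2\,dM_j$ has variance $\lesssim T\sup|\mathcal G|^2$.
* The double integral over $r<s$ has variance $\lesssim\int_0^T\|\int_{[0,s)}\mathcal G(r,s)^\top dW_r\|_4^2\,ds$. By (1), this is $\lesssim\|\mathcal G\|_{L^2}^2+T\sup|\mathcal G|^2$. ∎

The next lemma is the key estimate. A balanced filter of $N$ has the size of the square root of the *current* intensity, even when that intensity is far below its mean. Put
$$y_i=\sqrt{\lambda_i/v_i},\qquad W_j=\int dM_j/y_j,\qquad\text{so that }\langle W_j\rangle_t=v_jt.$$

**Lemma 3.** Let $f$ be a balanced row filter and $K=f*U$. For all $p,i,j$ and $s\le t$:

(a) $\|y_i(t)-y_j(s)\|_p\lesssim\ell(t)^\eta(1+t-s)^{1/2}$.

(b) $\|f*dN(t)-y_i(t)\,K*dW(t)\|_p\lesssim\ell(t)^\eta$, and $\|K*dW(t)\|_p\lesssim1$.

(c) If $f$ has a bounded Lipschitz constant on $[0,\infty)$, then $\sup_{t\le T}|f*dN(t)|/\sqrt{\lambda_i(t)}=O_P(T^\eta)$.

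*Proof.* Fix $p\ge4$ and a horizon $t_*$, and let $\ell_*=\ell(t_*)$. Let $\delta(L)$ be the supremum of $\|y_i(t)-y_j(t')\|_p$ over all $i,j$ and all $t,t'\le t_*$ with $|t-t'|\le L$. Since $\delta\lesssim\sqrt{\ell_*}$, the number
$$C_*=\sup_{L\ge1}\delta(L)/\sqrt{L\wedge\ell_*}$$
is finite. We bound it in terms of its own square root.

*Step 1.* Let $1\le L\le\ell_*$, and let $G$ be a row kernel with
$$|G(r)|\lesssim L(1+r)^\eta/(L+r).\tag{8}$$
Cut $G$ into pieces $G_n$ supported on $[0,1]$ for $n=0$ and on $(2^{n-1},2^n]$ for $n\ge1$. With $t_n=(t-2^n)_+$, the difference $G_n*dM(t)-y_i(t)\,G_n*dW(t)$ equals
$$\sum_j\int G_{n,j}(t-r)\big(y_j(r)-y_j(t_n)\big)dW_j(r)+\sum_j\big(y_j(t_n)-y_i(t)\big)\,G_{n,j}*dW_j(t).$$
The first integrand is predictable. By (1) and Hölder's inequality, both sums have $L^{p/2}$ norm $\lesssim2^{n/2}\sup|G_n|\,\delta(2^n)$. Summing over $n$,
$$\|G*dM(t)-y_i(t)\,G*dW(t)\|_{p/2}\lesssim C_*L\sum_n2^{n(\eta-1/2)}\sqrt{2^n\wedge\ell_*}\lesssim C_*L\ell_*^\eta.\tag{9}$$
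Also $\|G*dW(t)\|_p\lesssim L^{1/2+\eta}$, by (1).

*Step 2.* Let $0\le s\le L\wedge t$. By (5), the difference $y_i(t)^2-y_j(t-s)^2$ is a deterministic term plus $G*dM(t)$, where
$$G(r)=R_{i\cdot}(r)/v_i-R_{j\cdot}(r-s)/v_j.$$
The filters $h_{i\cdot}/v_i-h_{j\cdot}/v_j$ and $h-h(\cdot-s')$, $0\le s'\le1$, are balanced. Lemma 1(c) and telescoping give (8) for $r\ge2L$. Boundedness of $R$ gives (8) for $r\le2L$. For the same reasons, the deterministic term is $O(L+\ell_*^\eta)$. Hence
$$y_i(t)^2-y_j(t-s)^2=y_i(t)\,G*dW(t)+\mathcal E,\qquad\|\mathcal E\|_{p/2}\lesssim(1+C_*)L\ell_*^\eta.$$

If $x,y\ge0$ and $x^2-y^2=xg+e$, then $|x-y|\le|g|+\sqrt{|e|}$. Therefore
$$\delta(L)\lesssim L^{1/2+\eta}+\big((1+C_*)L\ell_*^\eta\big)^{1/2}.$$
So $C_*\lesssim\ell_*^\eta(1+\sqrt{C_*})$, and $C_*\lesssim\ell_*^{2\eta}$. This proves (a). Part (b) follows from (5), Lemma 1(c), and (9) with $L=1$ and $G=K$.

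*Step 3.* By (b) and a union bound, (c) holds on a grid of mesh $T^{-3}$. Within a cell, $f*dN$ and $\lambda_i$ vary by at most $C(\text{number of events in the cell}+T^{-3}\mathsf N_T)$. Cell counts have bounded moments of all orders, so this is $O_P(T^\eta)$ uniformly over cells. Since $\lambda_i\ge\mu_i$, (c) follows. ∎

## 5. The level of the intensity

The following is a version of the diffusion limit of [11]. We prove it because we need varying multivariate kernels and convergence of the intensity itself.

**Lemma 4.** Suppose $\rho_0=1$, $\alpha_0>1$, $t_*\to\infty$ and $\varepsilon t_*/\nu\to c<\infty$. Then, jointly and as processes in $s\in[0,1]$,
$$\frac{M_i(t_*s)}{t_*}\Rightarrow\int_0^s\sqrt{v_i\mathsf X}\,d\mathsf B_i,\qquad\frac1{t_*^2}\int_0^{t_*s}\lambda_i\Rightarrow v_i\int_0^s\mathsf X,\qquad\frac{\lambda_i(t_*)}{t_*}\Rightarrow v_i\mathsf X_1.$$
Here the $\mathsf B_i$ are independent Brownian motions, $\mathsf X=\sigma^2\xi/(2\nu^2)$, and $\xi$ is driven by $\mathsf W=\sigma^{-1}\sum_iu_i\sqrt{v_i}\,\mathsf B_i$.

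*Proof.* Let $Y=u^\top\bar H*dN\ge0$. Integrating the definition of $\lambda$ gives
$$Y(t)=(u\cdot\mu)t-\varepsilon\int_0^tu\cdot\lambda+\rho\,u\cdot M(t).\tag{10}$$
Also $Y=u^\top\bar H*\lambda+u^\top\bar H*dM$, and $\int_0^\infty u^\top\bar Hv=\nu$. By Lemmas 1(b) and 3(a), uniformly in $t\le t_*$,
$$\|Y(t)-\nu\lambda_i(t)/v_i\|_1\lesssim\sqrt{t_*}+\int_0^\infty|\bar H(r)|\min\big(t_*,\,t_*^{1/2+\eta}\sqrt{1+r}\big)dr+(1+t)\int_t^\infty|\bar H|.$$
This is $o(t_*)$, because $\bar H$ has a fixed bounded integrable majorant.

The martingales $M_i(t_*\cdot)/t_*$ are orthogonal and have jumps $1/t_*$. By Lemma 1(b), their brackets are $C$-tight and have bounded moments. So they are tight, with continuous martingale limits [10, VI.4.13].

Along a convergent subsequence, (10) shows that $Y(t_*\cdot)/(\nu t_*)$ converges to some $\mathsf X\ge0$. The estimate above identifies the limiting brackets as $v_i\int\mathsf X$. By martingale representation, (10) becomes
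$$\nu\,d\mathsf X=(u\cdot\mu-c\nu\mathsf X)\,ds+\sigma\sqrt{\mathsf X}\,d\mathsf W.$$
This equation has a unique strong solution, which identifies the limit. ∎

Define
$$A_i=\int_0^T\frac{dt}{\lambda_i},\quad B_i=\int_0^T\lambda_i\,dt,\quad\bar A_i=\int_0^T\frac{dt}{m_i},\quad\bar B_i=\int_0^Tm_i\,dt.$$
Then $\bar B_i\asymp\ell T$, $\bar A_i\gtrsim\log T$ and $\bar A_i\bar B_i\ge T^2$. By (5), $\operatorname{Var}B_i\lesssim\ell^3T$. Hence
$$B_i/\bar B_i\to1\quad\text{in probability in regimes S, H and M.}\tag{11}$$
Together with Lemma 4, this shows that $B_i/(\ell T)$ is tight in $(0,\infty)$ in every regime. The same holds for the integral over $[0,T/2]$.

**Lemma 5.** Suppose $\rho_0=1$. Let $\mathsf G$ be a Gamma variable with shape $k$ and mean one, with $\mathsf G=1$ if $k=\infty$.

(a) $\lambda_i(t)/m_i(t)\Rightarrow\mathsf G$ as $t,T\to\infty$.

(b) For $0<p<k$, $E\lambda_i(t)^{-p}\lesssim\ell(t)^{-p}$.

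(c) $A_i/\bar A_i\to E[1/\mathsf G]$ in probability. The limit is $1$ if $k=\infty$, is $k/(k-1)$ if $1<k<\infty$, and is $\infty$ if $k\le1$.

*Proof.* (a) In regime H, $\operatorname{Var}\lambda_i(t)\lesssim\ell(t)\int_0^t|R|^2=o(\ell(t)^2)$.

Let $\alpha_0>1$. If $\varepsilon t$ stays bounded, apply Lemma 4 along subsequences. The variable $\xi_1$ is Gamma with shape $k$, and the means converge by uniform integrability.

If $\varepsilon t\to\infty$, separate the clusters that started in the last $x/\varepsilon$ time units. This writes $\lambda_i(t)$ as a copy of $\lambda_i(x/\varepsilon)$ plus a nonnegative variable of mean at most $m_i(\infty)-m_i(x/\varepsilon)$. Since $m(\infty)=(\mathrm{Id}-\Phi)^{-1}\mu$, we have $\varepsilon m_i(\infty)\to v_i\,u\cdot\mu$. By Lemma 4, $\varepsilon m_i(x/\varepsilon)\to v_i\,u\cdot\mu\,(1-e^{-x/\nu})$. Now let $x\to\infty$.

(b) Let $\Lambda_t(z)=Ee^{-z\lambda_i(t)}$. By the cluster representation, for $s<t$ the ratio $\Lambda_t/\Lambda_s$ is the Laplace transform of a nonnegative variable. So it is at most one and nonincreasing in $z$.

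Let $t_n$ be the first time at which $m_i$ equals $2^n$, when there is one. Then $t_n\gtrsim2^n$ for large $n$. By (a), as $n,T\to\infty$,
$$\frac{\Lambda_{t_n}(x2^{-n})}{\Lambda_{t_{n-1}}(x2^{-n})}\to\frac{Ee^{-x\mathsf G}}{Ee^{-x\mathsf G/2}}.$$
The right side tends to $2^{-k}$ as $x\to\infty$. Fix $p<p'<k$, and choose $x$ and $n_0$ so that the left side is at most $2^{-p'}$ for $n\ge n_0$ and large $T$.

For $z\le1$, multiply these bounds over all $n\ge n_0$ with $x/z\le2^n\le m_i(t)$. This gives $\Lambda_t(z)\lesssim1\wedge(zm_i(t))^{-p'}$. For $z\ge1$ we have $\Lambda_t(z)\le e^{-(z-1)\mu_i}\Lambda_t(1)$. Integrating against $z^{p-1}dz$ proves (b).

(c) For $x>0$ let $F_x=\int_0^Tdt/(\lambda_i\vee xm_i)$. By (3) and (5),
$$\operatorname{Var}F_x\le x^{-4}\operatorname{Var}\int_0^T\frac{\lambda_i}{m_i^2}\,dt\lesssim x^{-4}\int_0^T\ell(s)\Big(\int_0^\infty\frac{|R(r)|\,dr}{\ell(s+r)^2}\Big)^2ds.$$
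Write $|m|=\sum_jm_j$. Then $|R(r)|\,dr\asymp d|m|(r)$ and $\ell(s+r)\gtrsim|m|(s)+|m|(r)$. So the inner integral is $\lesssim1/\ell(s)$, and $\operatorname{Var}F_x\lesssim x^{-4}\bar A_i$.

Since $\bar A_i\to\infty$, part (a) gives $F_x/\bar A_i\to E[1/(\mathsf G\vee x)]$. If $k\le1$, use $A_i\ge F_x$ and let $x\to0$. If $k>1$, part (b) with $1<p<k$ gives $E(A_i-F_x)\lesssim x^{p-1}\bar A_i$, and again we let $x\to0$. ∎

## 6. Reduction of the likelihood to a quadratic

For an increment $w=(\Delta\mu,\Delta\Phi,\Delta\theta)$, write uniquely
$$\Delta\Phi=\operatorname{diag}(b)\Phi+\Psi,\qquad\Psi v=0.$$
Put $a_i=\Delta\mu_i-b_i\mu_i$. Let $\zeta$ consist of $\Delta\theta$ and the first $d-1$ columns of $\Psi$. The linear map $w\mapsto(a,b,\zeta)$ converges to an invertible map, and $|\Delta\kappa|\asymp|b|+|\zeta|$.

The derivative of $\lambda_i$ in direction $w$ is
$$D_i^w=a_i+b_i\lambda_i+X_i^\zeta,\qquad X^\zeta=f^\zeta*dN,\qquad f^\zeta_{ij}=\Psi_{ij}g_{ij}+\Phi_{ij}\,\partial_\theta g_{ij}\cdot\Delta\theta.\tag{12}$$
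The filter $f^\zeta$ is balanced. Put $K^\zeta=f^\zeta*U$.

Define the score and two quadratic forms, which we identify with matrices:
$$S\cdot w=\sum_i\int_0^T\frac{D_i^w}{\lambda_i}\,dM_i,\quad J(w)=\sum_i\int_0^T\frac{(D_i^w)^2}{\lambda_i}\,dt,\quad\tilde J(w)=\sum_i\int_0^T\frac{(D_i^w)^2}{\lambda_i^2}\,dN_i.$$
Thus $I=EJ$. Put $L(w)=L_T(\vartheta+w)-L_T(\vartheta)$.

Let $\mathcal H$ be the $L^1$ closure of the set of secants $(h_\kappa-h_{\kappa'})/|\kappa-\kappa'|$. The map $\kappa\mapsto h_\kappa$ is $C^1$ and injective, with injective differential. So $\mathcal H$ is compact and does not contain $0$. It contains the directional derivatives of $h$ along unit vectors.

**Lemma 6 (identification).** In every regime,
$$\frac1{\ell T}\inf_{x\in\mathbb R^d,\ f\in\mathcal H}\int_0^T|x+f*dN|^2dt$$
is bounded away from zero in probability. In particular, $E\int_0^T|D^w|^2\gtrsim\ell T|\Delta\kappa|^2$.

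*Proof.* Let $\varphi=1_{[0,1)}-1_{[1,2)}$, $G=\varphi*U$ and $Z=\varphi*dN$. The filter $\varphi\,\mathrm{Id}$ is balanced, so $E|Z(t)|^2\lesssim\ell$.

For $t\ge2$ we have $\varphi*(x+f*dN)=f*Z$. By Young's inequality, it therefore suffices to bound $\|f*Z\|_{L^2[2,T]}$ from below. As a function of $f\in L^1$, this norm is Lipschitz with constant $O_P(\sqrt{\ell T})$.

Fix $f$ and apply Lemma 2 with $\phi_j=\ell^{-1/2}$ to the rows of $f*G$. By Lemma 1(c), this kernel is bounded in $L^2\cap L^\infty$, and its $L^1[0,T]$ norm is $\lesssim T^\eta$. So, for fixed $t_1$,
$$\|f*Z\|^2_{L^2[2,T]}\ge\|f*G\|^2_{L^2[0,t_1]}\,\min_j\int_0^{T/2}\lambda_j\,dt-o_P(\ell T).$$

The kernels $G$ converge locally uniformly to $G_0=\varphi*U_0$. Since $\hat U_0(z)$ is invertible, $f*G_0\ne0$ for all $f\in\mathcal H$. By compactness, there is $t_1$ such that $\|f*G_0\|_{L^2[0,t_1]}$ is bounded below on $\mathcal H$. A finite net in $\mathcal H$, the Lipschitz bound and the tightness statement after (11) finish the proof. ∎

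When $J$ is invertible, put $\pi_i=u_iv_i$ and
$$w^\circ=J^{-1}S,\quad\|S\|_*=|J^{-1/2}S|,\quad\mathrm{se}^2=\pi^\top(J^{-1})_{bb}\,\pi,\quad\gamma=\sup_{i,\ t\le T,\ J(w)\le1}\frac{|D_i^w(t)|}{\lambda_i(t)}.$$
We write $b^\circ,\zeta^\circ,\Delta\kappa^\circ$ for the components of $w^\circ$.

**Proposition 7.** Suppose there is a deterministic $r\in[1,\log T]$ such that, in probability:

* **(C1)** $\|S\|_*=O_P(r)$, $r^3\gamma\to0$, and $r^2|J^{-1/2}\tilde JJ^{-1/2}-\mathrm{Id}|\to0$.
* **(C2)** Uniformly on $\{J(w)\le1\}$: $r|w|\to0$, $|\Delta\kappa|=O_P(T^{-1/2})$, and $r^3\sqrt\ell\,|b|\to0$.

Then the following hold.

(i) For each $C$, $L(w)=S\cdot w-\frac12J(w)+o_P(1)$ uniformly on $\{J(w)\le Cr^2\}$.

(ii) $J(\hat\vartheta-\vartheta-w^\circ)\to0$ and $J(\tilde\vartheta-\vartheta-w^\circ)\to0$ in probability. Both estimators are consistent.

(iii) $\mathrm{LR}(\kappa)=\Delta\kappa^{\circ\top}\big((J^{-1})_{\kappa\kappa}\big)^{-1}\Delta\kappa^\circ+o_P(1)$.

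(iv) Both $\mathrm{SR}(\rho)$ and $(\hat\rho-\rho)/(\rho\,\mathrm{se})$ equal $\pi\cdot b^\circ/\mathrm{se}+o_P(1)$. The second statement also holds for $\tilde\vartheta$.

*Proof.* Inequalities below hold with probability tending to one.

*Step 1: global localization.* We use the Hellinger process, as in [20]:
$$H(w)=\sum_i\int_0^T\big(\sqrt{\lambda_i(t;\vartheta+w)}-\sqrt{\lambda_i(t)}\big)^2dt.$$
The variable $e^{(L(w)+H(w))/2}$ is the likelihood ratio for the intensities $\sqrt{\lambda_i(\vartheta+w)\lambda_i}$. So its mean is at most one. On $\{\mathsf N_T\le T^3\}$, both $L$ and $H$ are Lipschitz in $w$, with constants polynomial in $T$. A union bound over a polynomial grid gives $\sup_w(L+H)\le C\log T$.

By (7) and Lemma 6, $H(w)\ge T^{1-\eta}|\Delta\kappa|^2$ for all $w$. Hence
$$L(w)\le-T^{0.01}\quad\text{outside }\ \mathcal B=\{|\Delta\kappa|\le T^{-0.49}\}.\tag{13}$$

*Step 2: linearization on $\mathcal B$.* Write
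$$x_i=\lambda_i(\vartheta+w)/\lambda_i-1=x_i'+x_i'',\qquad x_i'=D_i^w/\lambda_i.$$
By Taylor's formula and (7), uniformly on $\mathcal B$,
$$\lambda_ix_i''=\sum_{2\le|n|\le4}\frac{(\Delta\kappa)^n}{n!}\,(\partial_\kappa^nh*dN)_i+O_P(T^{-1.4}).$$
The mass of $h_\kappa$ is linear in $\kappa$. So each $\partial_\kappa^nh$ in the sum has zero mass and is balanced.

Lemma 3(c) gives $|x_i''|\le T^{-0.9}\lambda_i^{-1/2}$. Since $E\int dN_i/\lambda_i=T$, we get $\sup_{\mathcal B}\int(x_i'')^2dN_i=O_P(T^{-0.8})$.

By Lemma 3(b), each of the finitely many integrals $\int(\partial_\kappa^nh*dN)_i\,dM_i/\lambda_i$ is $O_P(T^{1/2+\eta})$. The Taylor remainder contributes at most $O_P(T^{-1.4})(T+\int dN_i/\lambda_i)$. So $\sup_{\mathcal B}|\int x_i''\,dM_i|\to0$. Consequently, uniformly on $\mathcal B$,
$$L(w)=S\cdot w-\sum_i\int\big(x_i-\log(1+x_i)\big)dN_i+o_P(1).\tag{14}$$

By (C2), the ellipsoid in (i) lies in $\mathcal B\cap(\Theta-\vartheta)$. On it, $\sup|x_i|\lesssim r\gamma+T^{-0.9}$. Expanding the logarithm and using (C1) proves (i).

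*Step 3: the rest of $\mathcal B$.* Let $\omega(x)=x^2/(1+|x|)$. Then $x-\log(1+x)\ge\omega(x)/2$ and $\omega(x')\le4\omega(x'+x'')+4(x'')^2$. Put $n=\sqrt{J(w)}$. From (14) and $\tilde J\ge J/2$,
$$L(w)\le\|S\|_*n-\frac{n^2}{16(1+\gamma n)}+o_P(1).$$
Since $\gamma(1+\|S\|_*)\to0$,
$$L(w)\le-n\quad\text{for }w\in\mathcal B\text{ with }n\ge64(1+\|S\|_*).\tag{15}$$

By (13) and (15), every $w$ with $L(w)\ge0$ has $n=O_P(r)$. This covers the MLE and the constrained maximizers, since the constraint sets contain $w=0$. Maximizing the quadratic in (i) gives (iii), and (ii) for $\hat\vartheta$.

For $\tilde\vartheta$, change variables to $J^{1/2}w$, noting that $|J|$ is at most polynomial in $T$. By (13) and (15), the region $n^2>Cr^2$ contributes negligibly to the mass and first moment of the posterior, as $T\to\infty$ and then $C\to\infty$. On the complement, (i) and continuity of the prior show that the posterior density is proportional to $1+o_P(1)$ times the $\mathcal N(J^{-1/2}S,\mathrm{Id})$ density. This proves (ii).

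*Step 4: the spectral radius.* Let $u^+$ be the left Perron vector of $\Phi+\Delta\Phi$, with $u^+\cdot v=1$. Then
$$\rho(\Phi+\Delta\Phi)-\rho=u^{+\top}\Delta\Phi\,v=\rho\,\pi\cdot b+O(|\Delta\kappa||b|).\tag{16}$$
On the ellipsoid in (i), the error term is $o_P(r^{-1}(\ell T)^{-1/2})$, by (C2).

Within that ellipsoid, one can pass between the surface $\rho(\Phi+\Delta\Phi)=\rho$ and the hyperplane $\pi\cdot b=0$ by changing $\Delta\Phi$ by an amount of this order. In one direction subtract a multiple of $\Phi$; in the other rescale $\Phi+\Delta\Phi$. A unit change of $\Phi$ alone has $|D_i^w|\lesssim\lambda_i$, hence $J(w)=O_P(\ell T)$. So the passage moves $w$ by $o_P(1/r)$ in the $J$-norm, and changes the quadratic in (i) by $o_P(1)$.

Maximizing over the hyperplane gives $\mathrm{SR}(\rho)^2=(\pi\cdot b^\circ/\mathrm{se})^2+o_P(1)$.

Finally, Cauchy–Schwarz with the direction $a=0$, $b=(1,\dots,1)$, $\zeta=0$ gives $\mathrm{se}^2\ge1/\sum_iB_i$. So the error in (16) is $o_P(\mathrm{se})$. With (ii), this gives the expansion of the estimated radius, and hence the sign of $\mathrm{SR}(\rho)$. ∎

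## 7. The information

**Lemma 8.** In regimes S and H,
$$I^{-1}\to0,\qquad I(w)\gtrsim T|\Delta\kappa|^2,\qquad I^{-1/2}JI^{-1/2}\to\mathrm{Id},\qquad\gamma\to0,$$
the last two in probability.

*Proof in regime S.* Here $\ell\asymp1$, and $\lambda$ and $\partial_\vartheta\lambda$ have bounded moments of all orders. Truncating $\partial_\vartheta\lambda$ at a high level changes $J/T$ by an arbitrarily small amount in $L^1$. After truncation, the integrand of $J$ is Lipschitz in $(\lambda,\partial_\vartheta\lambda)$. By (3), each entry then has variance $\lesssim\operatorname{Var}\mathsf N_T\lesssim T$. Hence $(J-I)/T\to0$ in $L^1$.

Lemma 6 gives $E\int|D^w|^2\gtrsim T|\Delta\kappa|^2$. Also $T|\Delta\mu|^2\lesssim E\int|D^w|^2+T|\Delta\kappa|^2$. Therefore
$$T|w|^2\lesssim E\int|D^w|^2\le I(w)^{1/2}\Big(E\int|D^w|^2|\lambda|\Big)^{1/2}\lesssim I(w)^{1/2}\sqrt T\,|w|.$$
So $I\gtrsim T\,\mathrm{Id}$. By (7), $\gamma\to0$.

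*Proof in regime H.* The directions $a$ and $b$ can be almost collinear, so we treat an arbitrary deterministic sequence of directions. Put
$$\bar I(w)=\sum_i\int_0^T\frac{E(D_i^w)^2}{m_i}\,dt.$$

*A lower bound.* Lemma 6 gives $\bar I(w)\gtrsim T|\Delta\kappa|^2$. By (5) and Lemma 1(c), $E(X_i^\zeta)^2\lesssim|\zeta|^2m_i$. So (12) and Jensen's inequality give
$$\int_0^T\frac{(a_i+b_im_i)^2}{m_i}\,dt\lesssim\bar I(w).$$
Consider the sets $E_1=\{t:m_i(t)\le m_i(T/2)/2\}$ and $E_2=[T/2,T]$. Under the measure $dt/m_i$, their masses are $\gtrsim\log\ell$ and $\gtrsim T/\ell$ respectively. For $t_1\in E_1$ and $t_2\in E_2$,
$$(a_i+b_im_i(t_1))^2+(a_i+b_im_i(t_2))^2\gtrsim a_i^2+\ell^2b_i^2.$$
Hence
$$\bar I(w)\gtrsim T|\Delta\kappa|^2+\min(\log\ell,\,T/\ell)\,\big(|a|^2+\ell^2|b|^2\big).\tag{17}$$
The minimum tends to infinity.

*Concentration.* Normalize $\bar I(w)=1$. By (17), $|\Delta\kappa|\lesssim T^{-1/2}$ and $|a|+\ell|b|\to0$. We have $D^w=ED^w+K^w*dM$ with $K^w=\operatorname{diag}(b)R+K^\zeta$, and
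$$\|K^w\|_{L^1[0,T]}\lesssim\ell|b|+T^\eta|\zeta|\to0,\qquad\sup|K^w|\lesssim T^{-1/2}.$$

Apply Lemma 2 to each row, with $\phi_j=m_j^{-1/2}$ and $G_{ij}(t,s)=K^w_{ij}(t-s)\sqrt{m_j(s)/m_i(t)}$. In $L^1$,
$$\sum_i\int_0^T\frac{(D_i^w)^2}{m_i}\,dt=1+\sum_{ij}\iint G_{ij}(t,s)^2\Big(\frac{\lambda_j(s)}{m_j(s)}-1\Big)dt\,ds+o(1).$$
The double integral tends to zero in $L^1$. Indeed $\sum\iint G_{ij}^2\le1$, and $\|\lambda_j(s)/m_j(s)-1\|_2\to0$ as $s,T\to\infty$. A bounded range of $s$ contributes $O(\sup|K^w|\,\|K^w\|_{L^1[0,T]})$, which tends to zero.

It remains to replace $1/m_i$ by $1/\lambda_i$. By (1),
$$\|(D_i^w)^2/m_i\|_2\lesssim E(D_i^w)^2/m_i+1/T.$$
By Lemma 5 with $k=\infty$, $\|m_i/\lambda_i-1\|_2$ is bounded and tends to zero as $t,T\to\infty$. A bounded range of $t$ contributes $O(|w|^2)=o(1)$. Cauchy–Schwarz now gives $J(w)\to1$ in $L^1$.

By polarization, $\bar I^{-1/2}J\bar I^{-1/2}\to\mathrm{Id}$ in $L^1$. So $I$ and $\bar I$ are asymptotically equivalent. Finally, Lemma 3(c) gives
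$$\sup_t|D_i^w/\lambda_i|\lesssim|a|+|b|+O_P(T^\eta)|\zeta|\to0$$
uniformly over $\bar I(w)=1$. Thus $\gamma\to0$. ∎

When $\rho_0=1$, define at $\vartheta_0$
$$\Gamma(\zeta)=\sum_{ij}\frac{v_j}{v_i}\int_0^\infty K_{ij}^\zeta(t)^2\,dt.$$
This is finite by Lemma 1(c). It is positive definite: $K^\zeta=0$ forces $f^\zeta=0$, hence $\Psi=0$, and then $\Delta\theta=0$ by (K3).

**Lemma 9.** Suppose $\rho_0=1$. Then $J_{\zeta\zeta}/T\to\Gamma$ in probability, and
$$J_{a_i\zeta}=O_P\big(\ell^{-c'}\sqrt{A_iT}\big),\qquad J_{b_i\zeta}=O_P\big(\ell^{-c'}\sqrt{B_iT}\big).$$

*Proof.* Fix $\zeta$. By Lemma 3(b), and Lemma 5(b) with a small $p$,
$$X_i^\zeta/\sqrt{\lambda_i}=Z_i+e_i,\qquad Z_i=v_i^{-1/2}K^\zeta_{i\cdot}*dW,\qquad\|e_i(t)\|_2\lesssim\ell(t)^{-c'}.$$
Since $\ell(t)\ge\ell t/T$, we have $E\int_0^Te_i^2\lesssim T\ell^{-c'}$. Lemma 2 and dominated convergence of the kernels give $T^{-1}\sum_i\int Z_i^2\to\Gamma(\zeta)$. This proves the first claim.

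Next, $J_{b_i\zeta}=\int X_i^\zeta\,dt$. By (5) and Lemma 1(c), its $L^2$ norm is $\lesssim\ell^\eta(T+\sqrt{\ell T})\lesssim T\ell^\eta$. This suffices, because $\sqrt{B_iT}$ is of order $T\sqrt\ell$.

Finally, $J_{a_i\zeta}=\int(Z_i+e_i)\lambda_i^{-1/2}dt$. Cauchy–Schwarz handles $e_i$. It also lets us replace $\lambda_i^{-1/2}$ by $\phi=(\lambda_i\vee\ell^{0.9})^{-1/2}$, because Lemma 5(b) gives
$$E\int_0^TZ_i^2\,1\{\lambda_i<\ell^{0.9}\}\,dt\lesssim T\ell^{-c'}.$$
We bound $\int Z_i\phi\,dt$ in $L^1$ in three steps.

1. Truncate the kernel of $Z_i$ at lag $\sqrt\ell$. By Lemma 1(c), this costs $O(T\ell^{-0.45}\ell^{-0.25+\eta})$.
2. Replace $\phi(t)$ by $\phi((t-\sqrt\ell)_+)$. As a function of $\sqrt{\lambda_i}$, $\phi$ has Lipschitz constant $\ell^{-0.9}$. By Lemma 3(a), this costs $O(T\ell^{-0.9}\ell^{0.25+\eta})$.
3. The new integrand is centered given the past at time $(t-\sqrt\ell)_+$, so it is uncorrelated at lags beyond $\sqrt\ell$. Its integral is $O(\ell^{-0.45}(T\sqrt\ell)^{1/2})=O(T\ell^{-0.7})$.

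The total is $O(T\ell^{-0.6})$. This suffices, because $\sqrt{A_iT}\ge T^{3/2}B_i^{-1/2}$, which is of order $T\ell^{-1/2}$. ∎

## 8. Proofs of the theorems

### Regimes S and H, and Theorem 1

By Lemma 8, the normalized score $I^{-1/2}S$ has bracket tending to $\mathrm{Id}$. The conditional Lindeberg condition holds because $\gamma\to0$. The martingale central limit theorem [10, VIII.3] gives $I^{-1/2}S\Rightarrow\mathcal N(0,\mathrm{Id})$.

The entries of $I^{-1/2}(\tilde J-J)I^{-1/2}$ are martingales with brackets $O_P(\gamma^2)$, so they tend to zero by (2). Since $\ell=o(T)$, conditions (C1) and (C2) hold with $r=1$.

Proposition 7 now gives Theorem 1(a), with uniformity following by passing to subsequences. It also gives $\mathrm{SR}(\rho_T)\Rightarrow\mathcal N(0,1)$ and $\mathrm{LR}(\kappa_T)\Rightarrow\chi^2_{d^2+q}$ in these regimes.

For Theorem 1(b), the tail assumption and (6) give $\hat U(z)\sim C_1z^{-\alpha}vu^\top$ as $z\downarrow0$. By Karamata's Tauberian theorem, $m_i(t)\sim C_2v_it^\alpha$. By (12), the $(a,b)$ part of $J$ is block diagonal, with blocks
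$$\begin{pmatrix}A_i&T\\T&B_i\end{pmatrix}.\tag{18}$$
By (11) and Lemma 5(c),
$$A_i\sim\frac{T^{1-\alpha}}{(1-\alpha)C_2v_i},\qquad B_i\sim\frac{C_2v_iT^{1+\alpha}}{1+\alpha}\sim v_i\mathsf N_T,\qquad\frac{T^2}{A_iB_i}\to1-\alpha^2.$$
Using Lemma 9, the diagonal blocks of $J^{-1}$ for $a_i$, $b_i$ and $\zeta$ are therefore asymptotic to $1/(\alpha^2A_i)$, $1/(\alpha^2B_i)$ and $(T\Gamma)^{-1}$. Different $b_i$ are asymptotically uncorrelated. Hence
$$\mathrm{se}^2\sim\sum_i\frac{\pi_i^2}{\alpha^2B_i}\sim\frac{\sigma^2}{\alpha^2\mathsf N_T}.$$
Part (b) follows from part (a) and Proposition 7(iv). ∎

### Regimes M and U, and Theorem 2

By Lemma 5(c), one of two cases occurs.

* **Case 1:** regime M with $k>1$. Then $A_i/\bar A_i\to k/(k-1)>1$ and $B_i/\bar B_i\to1$.
* **Case 2:** regime M with $k\le1$, or regime U. Then $A_i\ell/T\to\infty$, so $T^2/(A_iB_i)\to0$.

Since $\bar A_i\bar B_i\ge T^2$, the ratio $T^2/(A_iB_i)$ stays away from one in both cases. By (18) and Lemma 9, $J$ is comparable to $\operatorname{diag}(A,B,T\,\mathrm{Id})$ with probability tending to one.

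*Verification of (C1) and (C2).* Take $r=(\log\ell)^{1/8}$. Clearly $S_{b_i}=M_i(T)=O_P(\sqrt{\ell T})$, and $S_\zeta=O_P(\sqrt T)$ by (2).

The martingale $S_{a_i}$ has bounded jumps and bracket $A_i$. With probability tending to one, $A_i$ lies in $[1\vee T/(\ell\log\ell),\,CT]$. This interval meets $O(\log\ell)$ dyadic scales. Summing the eighth-moment form of (2) over them gives $S_{a_i}/\sqrt{A_i}=O_P(r)$. So $\|S\|_*=O_P(r)$.

For a coordinate $n$ of $(a,b,\zeta)$, let $e_n$ be the supremum of $|D_i^w/\lambda_i|$ in that coordinate direction. It is $O(1)$ for $a$ and $b$, and $O_P(T^\eta)$ for $\zeta$. As $A_i\gtrsim\log T$ with probability tending to one, $\gamma=O_P((\log T)^{-1/2})$. Hence $r^3\gamma\to0$.

Summing (2) over dyadic scales shows that any of our martingales is $O_P((1+\text{its bracket})^{0.55})$. The entry $(\tilde J-J)_{nn'}$ has bracket at most $e_n^2J_{n'n'}$, and likewise with $n$ and $n'$ exchanged. On the event $J_{nn}\ge J_{n'n'}$ we get
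$$\frac{(\tilde J-J)_{nn'}}{\sqrt{J_{nn}J_{n'n'}}}=O_P\big((1+e_n)^{1.1}J_{nn}^{-0.45}\big)=O_P\big((\log T)^{-0.45}\big)=o_P(r^{-2}).$$
The other event is symmetric. This proves (C1). Condition (C2) follows from the diagonal comparison. So Proposition 7 applies, and both estimators are consistent.

*Case 1.* Along subsequences, $J$ normalized by $\operatorname{diag}(\bar A,\bar B,T\,\mathrm{Id})$ converges to a deterministic positive definite matrix. In this matrix $\zeta$ is orthogonal to $(a,b)$. The martingale central limit theorem and Proposition 7 give
$$\sqrt T\,\zeta^\circ\Rightarrow\mathcal N(0,\Gamma^{-1}),\qquad\mathrm{SR}(\rho_T)\Rightarrow\mathcal N(0,1),\qquad\mathrm{LR}(\kappa_T)\Rightarrow\chi^2_{d^2+q}.\tag{19}$$

*Case 2.* Since $r\ell^{-c'}\to0$, Lemma 9 lets us discard the blocks linking $\zeta$ to $(a,b)$. Inverting (18) gives
$$b_i^\circ=\frac{M_i(T)-TS_{a_i}/A_i}{B_i-T^2/A_i}+o_P\big((\ell T)^{-1/2}\big).$$
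Summing (2) over dyadic scales above $CT/\ell$ gives
$$P\big(|S_{a_i}|/A_i>x\sqrt{\ell/T},\ A_i\ge CT/\ell\big)\lesssim\frac1{Cx^2}.$$
As $A_i\ell/T\to\infty$, it follows that $TS_{a_i}/A_i=o_P(\sqrt{\ell T})$. Therefore
$$b_i^\circ=\frac{M_i(T)}{B_i}+o_P\big((\ell T)^{-1/2}\big),\qquad\sqrt T\zeta^\circ=\Gamma^{-1}\frac{S_\zeta}{\sqrt T}+o_P(1),\qquad\mathrm{se}^2\sim\sum_i\frac{\pi_i^2}{B_i},$$
$$\mathrm{LR}(\kappa_T)=\sum_i\frac{M_i(T)^2}{B_i}+\frac{S_\zeta^\top\Gamma^{-1}S_\zeta}{T}+o_P(1).$$

In regime M, (11) and the martingale central limit theorem again give (19).

In regime U, use Lemma 4 with $t_*=T$. By Lemma 9 at horizons $sT$, the martingale $S_\zeta(sT)/\sqrt T$ has bracket tending to $s\Gamma$. Its cross-brackets with $M_i(sT)/T$ tend to zero, and its jumps are negligible by Lemma 3(c). So it converges jointly to a Brownian motion independent of the $\mathsf B_i$. Since $\xi$ is a strong solution, this Brownian motion is independent of $\xi$ too.

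Substituting in Proposition 7(iv),
$$T(\hat\rho-\rho_T)\Rightarrow\frac{\sigma\int_0^1\sqrt{\mathsf X}\,d\mathsf W}{\int_0^1\mathsf X}=\frac{\nu\mathsf M}{V},\qquad\mathrm{SR}(\rho_T)\Rightarrow\frac{\int_0^1\sqrt{\mathsf X}\,d\mathsf W}{(\int_0^1\mathsf X)^{1/2}}=\tau_{k,c}.$$
Rotate $(\mathsf B_1,\dots,\mathsf B_d)$ so that its first coordinate is $\mathsf W$. The other $d-1$ coordinates are independent of $\xi$. Hence $\sum_iM_i(T)^2/B_i\Rightarrow\tau_{k,c}^2+\chi^2_{d-1}$, with independent summands. As $\zeta$ has dimension $d^2-d+q$, this gives the stated limit of $\mathrm{LR}$.

Since $\Delta\theta$ is part of $\zeta$, Proposition 7(ii) completes the proof of Theorem 2. ∎

### Theorem 3

All the stated limits have now been proved. Since $E\mathsf N_T\asymp\ell T$, the condition $E\mathsf N_T=o(T^2)$ holds exactly when no subsequence is in regime U. It remains to show that $\tau_{k,c}$ is never standard normal.

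For $x>0$, let $y$ solve $y'=x-cy-y^2$ with $y(0)=0$. Then $y>0$ on $(0,1]$. By Itô's formula,
$$\mathsf Z_t=\exp\Big(-x\int_0^t\xi-y(1-t)\xi_t-k\int_0^{1-t}y\Big)$$
is a bounded martingale with $\mathsf Z_1=e^{-xV}$. Since $\mathsf M=\int_0^1\sqrt{2\xi}\,d\mathsf W$,
$$E[\mathsf Me^{-xV}]=-2E\int_0^1y(1-t)\,\xi_t\,\mathsf Z_t\,dt<0.$$
If $\tau_{k,c}$ were standard normal, it would be integrable. Fubini's theorem would then give
$$E\tau_{k,c}=\frac1{\sqrt{2\pi}}\int_0^\infty x^{-1/2}E[\mathsf Me^{-xV}]\,dx<0,$$
a contradiction. ∎

### Theorem 4

We need two properties of $\tau_{k,c}$.

*It has no atoms.* By Girsanov's theorem, the laws of $\xi$ on $[0,1]$ for different $c$ are equivalent. For $c=0$, $2\xi$ is a squared Bessel process, and [18, XI.3] gives
$$E[e^{-xV}\mid\xi_1]=\Big(\frac{\sqrt x}{\sinh\sqrt x}\Big)^k\exp\big(\xi_1(1-\sqrt x\coth\sqrt x)\big).$$
The corresponding characteristic function is integrable. So $(\xi_1,V)$ has a density, for $c=0$ and hence for every $c$. The level sets of $(\xi_1-k+cV)/\sqrt{2V}$ are Lebesgue-null.

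*Its law is continuous on $(0,\infty]\times[0,\infty]$,* with value $\mathcal N(0,1)$ when $k$ or $c$ is infinite. At finite points this follows from tightness and uniqueness for the equation of $\xi$. At the other points, use
$$V-EV=\int_0^1\frac{1-e^{-c(1-s)}}{c}\sqrt{2\xi_s}\,d\mathsf W_s,\qquad EV\asymp\frac{k}{1+c},$$
where the fraction is read as $1-s$ if $c=0$. These give $\operatorname{Var}V/(EV)^2\lesssim1/(k(1+c))\to0$. Since $\mathsf M$ has bracket $2V$, the central limit theorem for continuous martingales applies.

Now take any sequence in one of the four regimes. By consistency and the continuity of $k$ and $\nu$, the pair $(\hat k,\,T(1-\rho_T)/\hat\nu)$ converges in probability to $(k,c)$ in regime U. In the other regimes at least one coordinate tends to infinity, and $\hat k$ stays bounded below.

In each case $F_{\hat k,T(1-\rho_T)/\hat\nu}$ therefore converges uniformly, in probability, to the continuous limiting distribution function of $\mathrm{SR}(\rho_T)^2$ given by Theorem 3. Its value at $\mathrm{SR}(\rho_T)^2$ is thus asymptotically uniform on $[0,1]$, and $P(\rho_T\in\mathcal C_T)\to p_0$. Every sequence in $\mathcal K$ has a subsequence in one of the four regimes, so the convergence is uniform over $\mathcal K$. ∎
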